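\documentclass[11pt,leqno]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{\bf An elementary bound for the radius of random sections\\ of isotropic convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize Let $K$ be an isotropic convex body in $\R^n$, let $1\ls k\ls n-1$ and set
$m=\max\{k,\sqrt n\}$. We give a short proof that a random subspace $F$ of codimension $k$ satisfies
$$K\cap F\subseteq \frac{52\,n}{m}\sqrt n\,L_K\,B_2^n$$
with probability greater than $1-e^{-m}$. For symmetric bodies, with an unspecified constant and with
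probability $1-e^{-\sqrt n}$, this is a theorem of Giannopoulos, Hioni and Tsolomitis. The proof uses only
Fubini's theorem, Markov's inequality and the behavior of volume under affine maps. It also gives the optimal
dependence on $n/k$ in an estimate of Litvak, Milman and Pajor for bodies in arbitrary position.
\end{abstract}

\section{Introduction}

Let $K$ be a convex body of volume $1$ in $\R^n$ with barycenter at the origin. One says that $K$ is isotropic,
with isotropic constant $L_K>0$, if
\begin{equation}\label{eq:iso}
\int_K\langle y,\theta\rangle^2\,dy=L_K^2\qquad\text{for all }\theta\in S^{n-1}.
\end{equation}
We refer to \cite{BGVV} for the theory of these bodies. Write $R(A)=\max\{\|x\|_2:x\in A\}$ for the radius of a
compact set $A$. A typical point of $K$ has norm of order $\sqrt nL_K$, while $R(K)$ can be of order $nL_K$. By a
result of Kannan, Lov\'asz and Simonovits \cite{KLS}, it never exceeds $(n+1)L_K$. This note is about how much of
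this gap disappears when $K$ is cut by a random subspace.

\medskip

\noindent{\bf Random sections in the isotropic position.}
Litvak, Milman and Pajor \cite{LMP} showed that, for a symmetric convex body $K$ and a random subspace $F$ of
codimension $k$,
\begin{equation}\label{eq:LMP}
R(K\cap F)\ls c\,(n/k)^{3/2}\tilde M(K),\qquad\text{where}\quad \tilde M(K)=\frac1{|K|}\int_K\|y\|_2\,dy.
\end{equation}
If $K$ is isotropic then $\tilde M(K)\ls\sqrt nL_K$. For isotropic symmetric bodies, Giannopoulos, Hioni and
Tsolomitis \cite[Theorem 1.2]{GHT} replaced $(n/k)^{3/2}$ by $n/\max\{k,\sqrt n\}$, with probability greater than
$1-e^{-\sqrt n}$. Our aim is to give an elementary proof of their theorem, in the following stronger form.

\begin{theorem}\label{th:main}
Let $K$ be an isotropic convex body in $\R^n$, not necessarily symmetric, and let $1\ls k\ls n-1$. With probability
greater than $1-\exp(-\max\{k,\sqrt n\})$, a random $F\in G_{n,n-k}$ satisfies
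\begin{equation}\label{eq:main}
R(K\cap F)\ls\frac{52\,n}{\max\{k,\sqrt n\}}\,\sqrt nL_K .
\end{equation}
\end{theorem}

The argument of \cite{GHT} takes place inside the section $K\cap F$. It combines integration in polar coordinates
on the Grassmannian, the bound $|K\cap F|^{1/k}\gr c/L_K$ (obtained through Ball's bodies \cite{Ball} of the
marginals of $K$), and Paouris' theorem \cite{Paouris} on the moments of the Euclidean norm. The conclusion is that
very little of $K\cap F$ lies far from the origin. A lemma of Klartag \cite{Klartag}, proved by shrinking the section
towards its farthest point, then bounds the radius.

We keep Klartag's idea of shrinking towards a far point, but we shrink the \emph{whole body}, and we replace $F$ by
a thin cone around it. On average, such a cone contains an exponentially small part of $K$. On the other hand, if
$K\cap F$ contains a far point, then a slight contraction towards that point moves half of $K$ into the cone.
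Comparing these two facts proves the theorem. Only $n$-dimensional volumes occur, so neither the volume of
sections nor Paouris' theorem is needed, and nothing is assumed about $K$ beyond convexity and the definition of
isotropicity. The complete proof is in Section 3.

One can also bound $R(K\cap F)$ through the mean width of $K$, by the low $M^*$-estimate \cite{PT}.
E.~Milman's mean width bound \cite{EMilman} was recently made sharp by Bizeul \cite{Bizeul}, and this route now
gives $R(K\cap F)\ls cn\sqrt{(\log n)/k}\,L_K$ with probability at least $1-e^{-c'k}$. This improves on
\eqref{eq:main} for $\log n\ll k\ll n/\log n$. It relies on much deeper tools, and it does not give \eqref{eq:main}
for $k\gg n/\log n$.

\medskip

\noindent{\bf Random sections in an arbitrary position.}
In Section 4 we observe that the same argument lowers the exponent in \eqref{eq:LMP} from $3/2$ to $1$. This is not
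needed for Theorem \ref{th:main}.

\begin{theorem}\label{th:general}
Let $K$ be a convex body in $\R^n$ containing the origin, and let $1\ls k\ls n-1$. With probability greater than
$1-e^{-k}$, a random $F\in G_{n,n-k}$ satisfies
\begin{equation}\label{eq:general}
R(K\cap F)\ls 802\,\frac nk\,\tilde M(K).
\end{equation}
\end{theorem}

In this generality the factor $n/k$ is optimal for all $n$ and $k$; see Remark \ref{rem:sharp}. Recent bounds in
terms of other parameters of $K$ can be found in \cite{GLTV}.

\section{Notation and preliminaries}

The symbols $\langle\cdot,\cdot\rangle$, $\|\cdot\|_2$, $B_2^n$ and $S^{n-1}$ stand for the standard inner product
of $\R^n$, its norm, its unit ball and its unit sphere. Lebesgue measure is $|\cdot|$, and $c,c'$ are positive
absolute constants. We fix $1\ls k\ls n-1$ and write $\nu$ for the rotation invariant probability measure on the set
$G_{n,n-k}$ of subspaces of codimension $k$. For $F\in G_{n,n-k}$, let $Q_F$ be the orthogonal projection onto the
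$k$-dimensional subspace $F^\perp$. Thus $\|Q_Fz\|_2$ is the distance from $z$ to $F$.

If $K$ is isotropic, summing \eqref{eq:iso} over orthonormal bases of $\R^n$ and of $F^\perp$ gives
\begin{equation}\label{eq:moments}
\int_K\|y\|_2^2\,dy=nL_K^2\qquad\text{and}\qquad\int_K\|Q_Fy\|_2^2\,dy=kL_K^2 .
\end{equation}
For $t>0$ we consider the cone
\begin{equation}\label{eq:cone}
C_F(t)=\Big\{z\in\R^n:\ t\,\|Q_Fz\|_2\ls\sqrt{k/n}\,\|z\|_2\Big\}.
\end{equation}
It contains $F$ and is invariant under dilations, but it is not convex in general.

\section{Random sections of isotropic convex bodies}

We estimate $|K\cap C_F(t)|$ in two ways. The first lemma is an averaged form of the familiar small ball estimate
for the length of a random projection (compare \cite[Lemma 2.2]{DG}). We include a direct proof.

\begin{lemma}\label{lem:upper}
If $K\subset\R^n$ has volume $1$ and $t>0$, then
\begin{equation}\label{eq:upper}
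\int_{G_{n,n-k}}|K\cap C_F(t)|\,d\nu(F)\ls\big(\sqrt e/t\big)^k .
\end{equation}
\end{lemma}

\begin{proof}
By invariance under rotations and dilations, $p=\nu\{F:z\in C_F(t)\}$ is the same for all $z\ne0$. By Fubini's
theorem, the integral in \eqref{eq:upper} equals $p$. In the same way $|B_2^n\cap C_F(t)|$, which does not depend
on $F$, equals $p\,|B_2^n|$.

Fix $F$, and let $T$ be the linear map which is the identity on $F$ and multiplication by $t$ on $F^\perp$. For
$z\in B_2^n\cap C_F(t)$ we have $\|Tz\|_2^2\ls\|z\|_2^2+t^2\|Q_Fz\|_2^2\ls1+k/n$. Since $\det T=t^k$, comparing
volumes gives $t^kp\ls(1+k/n)^{n/2}\ls e^{k/2}$.
\end{proof}

The second lemma is deterministic.

\begin{lemma}\label{lem:lower}
Let $K$ be an isotropic convex body in $\R^n$, $F\in G_{n,n-k}$ and $t>0$. If some $x\in K\cap F$ satisfies
$\|x\|_2\gr2(t+1)\frac nk\sqrt nL_K$, then
\begin{equation}\label{eq:lower}
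|K\cap C_F(t)|\gr\tfrac12e^{-k}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:moments} and Markov's inequality, the set
$$A=\big\{y\in K:\ \|y\|_2\ls2\sqrt nL_K\ \text{ and }\ \|Q_Fy\|_2\ls2\sqrt kL_K\big\}$$
has volume at least $1-\frac14-\frac14=\frac12$. Let $y\in A$. Since $Q_Fx=0$,
$$\big\|Q_F\big(y+\tfrac knx\big)\big\|_2\ls2\sqrt kL_K,\qquad\text{while}\qquad
\big\|y+\tfrac knx\big\|_2\gr\tfrac kn\|x\|_2-\|y\|_2\gr2t\sqrt nL_K .$$
Hence $A+\frac knx\subseteq C_F(t)$. The dilate $\frac n{n+k}(A+\frac knx)=\frac n{n+k}A+\frac k{n+k}x$ is still
contained in the cone, and by convexity it is contained in $K$. Therefore
\begin{equation}\label{eq:shrink}
|K\cap C_F(t)|\gr(1+k/n)^{-n}|A|\gr e^{-k}|A|,
\end{equation}
and \eqref{eq:lower} follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:main}]
\emph{Case 1: $k\gr\sqrt n$.} The two lemmas and Markov's inequality show that, for every $t>0$,
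\begin{equation}\label{eq:tail}
\nu\Big\{F:R(K\cap F)\gr2(t+1)\frac nk\sqrt nL_K\Big\}
\ls\nu\Big\{F:|K\cap C_F(t)|\gr\tfrac12e^{-k}\Big\}\ls2\Big(\frac{e^{3/2}}t\Big)^k .
\end{equation}
Take $t=25$. Then $2(t+1)=52$, and since $25>2e^{5/2}$ the right-hand side is less than $2(2e)^{-k}\ls e^{-k}$.

\smallskip

\emph{Case 2: $k<\sqrt n$.} Now \eqref{eq:main} reads $R(K\cap F)\ls52nL_K$, which holds for every $F$ by the bound
on $R(K)$ from \cite{KLS}. For completeness, here is a proof with a slightly worse constant. Let
$x\in K\setminus\{0\}$ and $\theta=x/\|x\|_2$. Since $\frac{x+nK}{n+1}\subseteq K$ and $\int_Ky\,dy=0$,
$$L_K^2\gr\Big(\frac n{n+1}\Big)^n\int_K\Big\langle\frac{x+ny}{n+1},\theta\Big\rangle^2dy
\gr\frac{\|x\|_2^2}{e(n+1)^2}.$$
Thus $R(K)\ls\sqrt e\,(n+1)L_K\ls4nL_K$.
\end{proof}

\begin{remark}
The tail estimate \eqref{eq:tail} holds for all $1\ls k\ls n-1$. For $k=\gamma n$ it gives a radius of order
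$\gamma^{-1}\sqrt nL_K$ with probability greater than $1-e^{-k}$. In \cite[Section 3]{GHT}, a probability
exponential in $k$ is reached by a further argument, at the cost of a worse dependence on $\gamma$.
\end{remark}

\section{Random sections of convex bodies in arbitrary position}

Without isotropicity, we no longer control $\|Q_Fy\|_2$ on most of $K$ for every $F$. We still do for most $F$, and
this is enough.

\begin{proof}[\bf Proof of Theorem \ref{th:general}]
By homogeneity we may assume that $|K|=1$. Write $\tilde M=\tilde M(K)$ and
$$D_F=\R^n\setminus C_F(1/4)=\big\{z:\|Q_Fz\|_2>4\sqrt{k/n}\,\|z\|_2\big\}.$$
Let $T$ be the identity on $F$ and multiplication by $1/4$ on $F^\perp$. For $z\in B_2^n\cap D_F$,
$$\|Tz\|_2^2=\|z\|_2^2-\tfrac{15}{16}\|Q_Fz\|_2^2\ls(1-15k/n)\|z\|_2^2\ls e^{-15k/n}.$$
Comparing volumes as in Lemma \ref{lem:upper}, we get
$\int|K\cap D_F|\,d\nu(F)=|B_2^n\cap D_F|/|B_2^n|\ls(4e^{-15/2})^k<(8e)^{-k}$. Also, since $100>8e^{5/2}$,
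Lemma \ref{lem:upper} gives $\int|K\cap C_F(100)|\,d\nu(F)<(8e^2)^{-k}$. By Markov's inequality, with probability
greater than $1-8(8e)^{-k}\gr1-e^{-k}$ we have both
\begin{equation}\label{eq:good}
|K\cap D_F|<\tfrac14\qquad\text{and}\qquad|K\cap C_F(100)|<\tfrac14e^{-k}.
\end{equation}
Fix such an $F$. The set $A=\{y\in K\setminus D_F:\|y\|_2\ls2\tilde M\}$ has volume at least $\frac14$, and
$\|Q_Fy\|_2\ls8\sqrt{k/n}\,\tilde M$ on $A$. Suppose that some $x\in K\cap F$ has $\|x\|_2\gr802\frac nk\tilde M$.
Then $\|y+\frac knx\|_2\gr800\tilde M$ for all $y\in A$, so $A+\frac knx\subseteq C_F(100)$. As in
\eqref{eq:shrink}, it follows that $|K\cap C_F(100)|\gr\frac14e^{-k}$, contradicting \eqref{eq:good}.
\end{proof}

\begin{remark}\label{rem:sharp}
Apart from the constant, \eqref{eq:general} cannot be improved, even for symmetric bodies and the best choice
of $F$. Let
$$K=\big\{(u,v)\in\R^{k+1}\times\R^{n-k-1}:\ \|u\|_2+\tfrac nk\|v\|_2\ls1\big\}.$$
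Every $F\in G_{n,n-k}$ contains a line of $\R^{k+1}\times\{0\}$, so $R(K\cap F)\gr1$. Under the uniform measure on
$K$, the density of $\|u\|_2$ is proportional to $r^k(1-r)^{n-k-1}$ on $[0,1]$, and its mean is $\frac{k+1}{n+1}$.
Hence $\tilde M(K)\ls\frac{k+1}{n+1}+\frac kn\ls\frac{3k}n$, and $R(K\cap F)\gr\frac n{3k}\tilde M(K)$ for
every $F$.
\end{remark}

\footnotesize
\medskip

\noindent{\bf Keywords:} Isotropic position, radius of random sections, homothety, small ball estimates.

\smallskip

\noindent{\bf 2020 MSC:} Primary 52A23; Secondary 46B06, 52A40, 60D05.

\end{document}
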